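\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\OO}{\mathcal O}

\title{Canonical morphisms of degree $8$ onto quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a minimal surface of general type whose canonical system is free
and whose canonical image is a surface of positive geometric genus. The
canonical map is known to have degree at most $8$. We prove that the degree
is at most $6$ whenever the monodromy group is solvable. Without this
assumption, we show that a degree larger than $6$ must be $8$, that the image
is then a quintic with no cusps and total Milnor number at least $40$, and
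that the monodromy group is one of five non-solvable groups. If $K_X$ is
ample, only seven singular sets remain possible. We do not decide whether
these remaining cases occur.
\end{abstract}

\section{Introduction}

The canonical map of a complex surface of general type can have large degree.
Beauville proved that its image, when it is a surface, either has geometric
genus zero or is itself a canonical surface, and that in this second case the
degree is at most $9$ \cite{Bea79}. The examples of the second case in the
literature have degree at most $5$, see \cite{BR,MLP,Tan92}.

The problem of finding the correct bound is tied to quintics with many
singular points. Tan noticed that degree $9$ might be obtained from a quintic
with $20$ cusps \cite{Tan03}. With this motivation, Borisov and Rito
constructed quintics with $18$ cusps \cite{BR}. Borisov, Rito and Roulleau
then showed that neither $20$ cusps nor degree $9$ is possible \cite{BRR}.

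In this paper we study the next case, degree $8$, assuming that the canonical
system is free. We make no assumption on the monodromy group, that is, the
Galois group of the normal closure of the canonical map. We prove that this
group must be primitive and non-solvable, and we restrict the singularities
of the image. Degree $7$ is excluded by a much shorter argument. Consequently,
a canonical morphism in Beauville's second case which is solvable by radicals
has degree at most $6$. The precise statement is Theorem~\ref{thm:main}.

This falls short of a general bound $d\leq6$ in two respects. Canonical
systems with base points are not treated, and the non-solvable cases listed in
Theorem~\ref{thm:main} are neither constructed nor excluded.

Our first step follows \cite[Section~2]{BRR}: the map is \'etale in
codimension one, and an Euler number computation can be compared with
Varchenko's spectral bound. In degree $8$ this gives no contradiction, and the
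covering surface may be singular. We show, however, that it forces at least
$28$ disjoint $(-2)$-curves on the resolved quintic. The binary code
introduced by Beauville for nodal quintics \cite{Bea80} is then very
constrained, and we compare it with the double and triple covers determined by
the monodromy group.

Section~\ref{sec:covers} collects the formulas for covers.
Section~\ref{sec:code} concerns the spectrum and the code of a quintic.
Degree $7$ is treated in Section~\ref{sec:seven}. Section~\ref{sec:eight}
determines the possible singular points in degree $8$, and
Section~\ref{sec:monodromy} studies the monodromy group and proves the main
theorem.

\section{Covers \'etale in codimension one}
\label{sec:covers}

Let $S$ be a projective surface with only rational double points and with
$K_S$ ample. Denote by $S^\circ$ its smooth locus and by $\widetilde S$ its
minimal resolution. Near a point $P$, the surface is the quotient of
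$\mathbb C^2$ by a finite group $G_P\subset\operatorname{SL}(2,\mathbb C)$.
Let $\mu_P$ be the Milnor number, and put
\[
 \nu(P)=\mu_P+1-\frac1{|G_P|},\qquad \nu(S)=\sum_P\nu(P).
\]
The orbifold Euler number is $e_{\rm orb}(S)=e(\widetilde S)-\nu(S)$, so
Noether's formula reads $12\chi(\OO_S)=K_S^2+e_{\rm orb}(S)+\nu(S)$.
Miyaoka's inequality $K_S^2\leq3e_{\rm orb}(S)$ \cite{Miy} becomes
\begin{equation}\label{eq:miyaoka}
 \nu(S)\leq 12\chi(\OO_S)-\tfrac43K_S^2.
\end{equation}

By a \emph{cover} of $S$ we mean a finite map $T\to S$ from a connected normal
surface which is \'etale over $S^\circ$. Covers of degree $m$ correspond to
transitive actions of $\pi_1(S^\circ)$ on $m$ letters. The points $Q$ over $P$
correspond to the orbits of $G_P$, and $G_Q$ is the stabilizer of a letter in
the orbit. In particular $T$ has only rational double points, and
\begin{equation}\label{eq:orbits}
 \sum_{Q\mapsto P}\frac1{|G_Q|}=\frac m{|G_P|}.
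\end{equation}
Set
\[
 \varepsilon_P=m\,\nu(P)-\sum_{Q\mapsto P}\nu(Q)
 =m(\mu_P+1)-\sum_{Q\mapsto P}(\mu_Q+1).
\]
Since $K^2$ and $e_{\rm orb}$ are multiplied by $m$, we have
\begin{equation}\label{eq:chi}
 12\chi(\OO_T)=12m\,\chi(\OO_S)-\sum_P\varepsilon_P.
\end{equation}

We use two classical results. If the canonical image of a surface $X$ is a
surface with $p_g>0$, then its minimal model has the same $p_g$ as $X$, and
its canonical map is birational onto that image
\cite[Th\'eor\`eme~3.1]{Bea79}. A minimal surface with birational canonical map
satisfies $K^2\geq3p_g+q-7$ \cite[Th\'eor\`eme~3.2]{Deb}.

\begin{proposition}\label{prop:reduction}
Let $X$ be a minimal surface of general type with $|K_X|$ free. Suppose that
the canonical map has degree $d\geq7$ onto a surface $\Sigma$ of positive
geometric genus. Let $Y$ and $S$ be the canonical models of $X$ and $\Sigma$.
Then $Y\to S$ is a cover of degree $d$, and
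\[
 p_g(Y)=p_g(S)=4,\qquad q(S)=0,\qquad K_S^2\in\{5,6\}.
\]
If $K_S^2=5$, then $S=\Sigma$ is a quintic in $\mathbb P^3$. If $d=8$, then
$K_S^2=5$ and $q(Y)=0$.
\end{proposition}

\begin{proof}
Comparing volumes gives
\[
 d\deg\Sigma=K_X^2\geq dK_S^2\geq d\deg\Sigma.
\]
Thus $K_S^2=\deg\Sigma$, so $|K_S|$ is free and $S$ is the normalization of
$\Sigma$. The finite map $Y\to\Sigma$ factors through a map $f\colon Y\to S$
with $K_Y\equiv f^*K_S$. The ramification divisor is effective and linearly
trivial, hence zero. By purity of the branch locus, $f$ is a cover.

The Bogomolov--Miyaoka--Yau inequality gives
\[
 d\bigl(3p_g+q(S)-7\bigr)\leq dK_S^2\leq9\bigl(p_g+1-q(Y)\bigr).
\]
Since $p_g\geq4$ and $q(S)\leq q(Y)$, the numerical statements follow.
If $K_S^2=5$, a general canonical curve has genus $6$ and maps birationally to
a plane quintic, which is therefore smooth. So $\Sigma$ has isolated
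singularities and is normal.
\end{proof}

\begin{lemma}\label{lem:castelnuovo}
If $T$ is a cover of degree $m$ of a quintic $S$ with only rational double
points, then $3\chi(\OO_T)\leq5m+10$.
\end{lemma}

\begin{proof}
The function field of the canonical image of $T$ contains $\mathbb C(S)$.
It is thus the function field of an intermediate cover $T'$, of degree
$m'\leq m$. Since $p_g(T')>0$, the two results above give
$5m'=K_{T'}^2\geq3p_g(T)-7$. Finally, $\chi(\OO_T)\leq p_g(T)+1$.
\end{proof}

\section{The spectrum and the code of a quintic}
\label{sec:code}

Let $S\subset\mathbb P^3$ be a quintic with only rational double points.
Both $S$ and $\widetilde S$ are simply connected, and
$b_2(\widetilde S)=53$, $h^{1,1}(\widetilde S)=45$.

For a singular point $P$, consider the exponents and the Coxeter number $h$ of
its root system. Let $s_P$ be the number of exponents smaller than $3h/5$, and
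$t_P$ the number smaller than $4h/5$. Let $n_P$ be the largest number of
disjoint exceptional curves over $P$. By inspection, $n_P\leq s_P$. We write
$\mu,s,t,n$ for the sums of $\mu_P,s_P,t_P,n_P$ over all singular points.

By Varchenko's theorem \cite{Var}, an open interval of length one contains no
more spectral numbers of the singularities of $S$ than numbers $(i+j+k)/5$
with $1\leq i,j,k\leq4$, both counted with multiplicity. The spectral numbers
of $P$ are $1+x/h$, where $x$ runs over the exponents. The intervals
$(3/5,8/5)$ and $(4/5,9/5)$, together with the Hodge index theorem, give
\begin{equation}\label{eq:bounds}
 n\leq s\leq31,\qquad t\leq40,\qquad \mu\leq44.
\end{equation}

A double cover of $S$ induces a double cover of $\widetilde S$ branched along
a reduced sum of exceptional curves. This sum has even intersection with every
exceptional curve. Looking at the Dynkin diagrams, we can choose $n$ disjoint
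exceptional curves which support every sum with this property. Then
\[
 \mathcal C=\operatorname{Hom}\bigl(\pi_1(S^\circ),\mathbb F_2\bigr)
 =\ker\bigl(\mathbb F_2^n\longrightarrow H^2(\widetilde S,\mathbb F_2)\bigr)
\]
is a binary code of length $n$, as in \cite{Bea80}. The image of
$\mathbb F_2^n$ is isotropic, so
\[
 k:=\dim\mathcal C\geq n-26.
\]
The double cover $T$ given by a word of weight $w$ satisfies
\begin{equation}\label{eq:double}
 \chi(\OO_T)=10-\frac w4 .
\end{equation}
Hence all weights are divisible by $4$, and the non-zero ones are at least
$16$ by Lemma~\ref{lem:castelnuovo}.

Each coordinate defines an element of $\mathcal C^*\simeq\mathbb F_2^k$, which
we call its \emph{column}. The parity condition above divides the coordinates
over a singular point into \emph{parts}, on each of which the column is
constant.
\begin{itemize}
\item A point $\A_{2j-1}$ has one part, of size $j$.
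\item A point $\D_{2j}$ has three parts, of sizes $1,1,j-1$, and their three
columns add up to zero.
\item A point $\D_5$ has a part of size $2$, and a part of size $1$ with zero
column.
\end{itemize}

The codes in the next lemma are familiar from nodal quintics
\cite{Bea80,Cat}.

\begin{lemma}\label{lem:codes}
The following statements hold.
\begin{itemize}
\item[(a)] If $n=28$, every word has weight at most $24$.
\item[(b)] If $n=29$, then $k=3$ and there are two possibilities. Either all
non-zero weights are $16$, one column is zero, and each non-zero vector occurs
four times as a column; or exactly one word has weight $20$, the other
non-zero words have weight $16$, and no column is zero. In the second case the
four vectors which are non-zero on the word of weight $20$ occur five times
each, and the other three non-zero vectors occur three times each.
\item[(c)] If $n=30$ or $n=31$, all non-zero weights are $16$, no column is
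zero, and each non-zero vector occurs twice or once, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
In a code of dimension $k$ with $n'$ non-zero columns, the weights add up to
$2^{k-1}n'$. For (a), apply this to a $2$-dimensional subcode containing the
given word. For $n=29,30,31$, the inequality $2^{k-1}n'\geq16(2^k-1)$ forces
$k=n-26$ and gives the stated weights. The multiplicity of a non-zero column
$v$ is then obtained from the formula
\[
 2^{1-k}\Bigl(\sum_{v(c)=1}\operatorname{wt}(c)
 -\sum_{v(c)=0}\operatorname{wt}(c)\Bigr).\qedhere
\]
\end{proof}

\section{Covers of degree $7$}
\label{sec:seven}

\begin{proposition}\label{prop:seven}
In the situation of Proposition~\ref{prop:reduction}, one has $d\neq7$.
\end{proposition}

\begin{proof}
Suppose that $d=7$. Since $\chi(\OO_Y)\leq5$ and $K_Y^2\geq35$, formulas
\eqref{eq:chi} and \eqref{eq:miyaoka} give
\[
 \sum_P\varepsilon_P\geq360,\qquad \nu(Y)\leq\frac{40}3 .
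\]
Put $\kappa_P=\sum_{Q\mapsto P}(\mu_Q+1)$, so that
$\varepsilon_P-8\mu_P=7-\mu_P-\kappa_P$.

Over a point $\A_{r-1}$ the orbit lengths divide $r$, and an orbit of length
$l$ contributes $r/l$ to $\kappa_P$. The least possible values of $\kappa_P$
for $\A_1,\ldots,\A_6$ are therefore $5,5,7,11,7,1$. For
$\D_4,\D_5,\D_6,\E_6$ there are at least two orbits, not all free, so
$\kappa_P\geq3$. The remaining points have $\mu_P\geq7$. Hence
$\varepsilon_P\leq8\mu_P$, except at a node with orbits of lengths $2,2,2,1$,
where $\varepsilon_P=9$.

Each such node lies under a node of $Y$. Their number $a$ thus satisfies
$3a/2\leq40/3$, so $a\leq8$. The total Milnor number of $S$ satisfies
$\mu\leq h^{1,1}(\widetilde S)-1=49-K_S^2$. From $360\leq8\mu+a$ we get
\[
 K_S^2=5,\qquad \mu=44,\qquad a=8.
\]
The bound on $\nu(Y)$ leaves no room for a further singular point of $Y$.
So at every other singular point of $S$ the local group acts freely on seven
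letters, and the point is $\A_6$. The singular set is then $8\A_1+6\A_6$.
This gives $s=8+6\cdot4=32$, contrary to \eqref{eq:bounds}.
\end{proof}

\section{The singular points in degree $8$}
\label{sec:eight}

From now on $S$ is a quintic with only rational double points, and $Y\to S$
is a cover of degree $8$ with $p_g(Y)=4$ and $q(Y)=0$. By \eqref{eq:chi} and
\eqref{eq:miyaoka},
\begin{equation}\label{eq:eight}
 \sum_P\varepsilon_P=420,\qquad \nu(Y)\leq\frac{20}3 .
\end{equation}
Define
\[
 \delta_P=6n_P+3t_P+3\mu_P-\varepsilon_P.
\]
The equality in \eqref{eq:eight} can then be written as
\begin{equation}\label{eq:delta}
 \sum_P\delta_P+3(40-t)+3(44-\mu)=6(n-28).
\end{equation}

\begin{lemma}\label{lem:table}
Every singular point of $S$ appears in the following table. Exponents denote
repeated orbit lengths.
\[
\begin{array}{c|c|c|c|c|c}
P&\text{orbits}&\sum_Q\nu(Q)&(n_P,t_P)&\varepsilon_P&\delta_P\\ \hline
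\A_1&2^4&0&(1,1)&12&0\\
\A_1&2^3,1^2&3&(1,1)&9&3\\
\A_1&2^2,1^4&6&(1,1)&6&6\\
\A_2&3^2,1^2&16/3&(1,2)&16&2\\
\A_3&4^2&0&(2,3)&30&0\\
\A_3&4,2^2&3&(2,3)&27&3\\
\A_3&2^4&6&(2,3)&24&6\\
\A_5&6,2&8/3&(3,4)&44&1\\
\A_5&3^2,2&17/3&(3,4)&41&4\\
\A_7&8&0&(4,6)&63&0\\
\A_7&4^2&3&(4,6)&60&3\\
\A_{11}&4^2&16/3&(6,9)&90&6\\
\A_{15}&8&3/2&(8,12)&126&3\\
\A_{23}&8&8/3&(12,19)&189&9\\
\A_{31}&8&15/4&(16,25)&252&12\\
\A_{39}&8&24/5&(20,31)&315&15\\
\D_4&8&0&(3,3)&39&0\\
\D_4&4^2&3&(3,3)&36&3\\
\D_5&4^2&16/3&(3,4)&42&3\\
\D_6&8&3/2&(4,5)&54&3\\
\D_8&8&8/3&(5,7)&69&6\\
\D_{10}&8&15/4&(6,8)&84&6\\
\D_{12}&8&24/5&(7,10)&99&9\\
\D_{14}&8&35/6&(8,11)&114&9\\
\D_{18}&8&39/8&(10,15)&147&12\\
\D_{26}&8&71/12&(14,21)&210&15\\
\E_6&8&8/3&(3,5)&53&-2\\
\E_7&8&35/6&(4,6)&58&5
\end{array}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eight}, the singular points of $Y$ are among
$\A_1,\ldots,\A_5,\D_4,\D_5$. Their groups have orders $2,3,4,5,6,8,12$, and
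their values of $\nu$ are
\[
 \tfrac32,\quad\tfrac83,\quad\tfrac{15}4,\quad\tfrac{24}5,\quad
 \tfrac{35}6,\quad\tfrac{39}8,\quad\tfrac{71}{12}.
\]

Suppose first that $G_P$ has a free orbit, so that $|G_P|\leq8$. Orders $5$
and $7$ would give $3\A_4$ and $\A_6$ on $Y$, which is impossible. For orders
$2,3,4,6,8$, the bound on $\nu(Y)$ leaves the orbit lengths
\[
 2^4;\quad 2^3,1^2;\quad 2^2,1^4;\quad 3^2,1^2;\quad 4^2;\quad 4,2^2;
 \quad 6,2;\quad 8.
\]

Suppose next that there are several orbits and none is free. The points over
$P$ then form one of the sets
\[
\begin{gathered}
 2\A_1,\quad \A_1+\A_2,\quad \A_1+\A_3,\quad \A_1+\A_4,\quad \A_1+\D_4,\\
 2\A_2,\quad \A_2+\A_3,\quad 3\A_1,\quad 2\A_1+\A_2,\quad 4\A_1.
\end{gathered}
\]
Equation \eqref{eq:orbits} gives an integral value of $|G_P|$ only for
$2\A_1$, $2\A_2$, $2\A_1+\A_2$ and $4\A_1$. The values are $8,12,6,4$.

Finally, if there is a single orbit and it is not free, then $|G_P|$ is one
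of $16,24,32,40,48,64,96$. Since $\mu_P\leq44$, this gives the remaining rows.
The last three columns are computed from the definitions.
\end{proof}

It is convenient to put $u_P=(\varepsilon_P-12n_P)/3$. By \eqref{eq:eight},
\begin{equation}\label{eq:u}
 \sum_Pu_P=140-4n.
\end{equation}

\begin{proposition}\label{prop:types}
One has $n\in\{28,29,30\}$ and $\mu\geq40$. The singular points of $S$ are
among
\[
 \A_1,\quad\A_3,\quad\A_7,\quad\D_4,\quad\D_5,\quad\D_6,\quad\D_8,\quad\D_{10}.
\]
Each of them has $\delta_P\geq0$, and its local group acts on the eight sheets
through a $2$-group.
\end{proposition}

\begin{proof}
By \eqref{eq:delta}, the sum of the $\delta_P$ is divisible by $3$. The points
with $3\nmid\delta_P$ are those of types $\A_2,\A_5,\E_6,\E_7$. If there is
one, there must be at least two. The bound on $\nu(Y)$ then shows that there
are exactly two, each with $\sum_Q\nu(Q)=8/3$. Both have
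$\delta_P\equiv1\pmod3$, a contradiction.

So these types do not occur, and all the $\delta_P$ are non-negative multiples
of $3$. From \eqref{eq:bounds} and \eqref{eq:delta} we get $28\leq n\leq31$.

If $n=31$, Lemma~\ref{lem:codes} shows that every part has size $1$. The
singular points are then of types $\A_1$ and $\D_4$, with $u_P\leq0$ and
$u_P\leq1$, respectively. There are at most ten points $\D_4$, whereas
\eqref{eq:u} requires $\sum u_P=16$. Thus $n\leq30$. Now \eqref{eq:delta}
gives $3(44-\mu)\leq12$, that is, $\mu\geq40$.

If $n=28$, all the $\delta_P$ vanish. If $n=29$, then $\delta_P\leq6$ and the
parts have size at most $5$. If $n=30$, the parts have size at most $2$. In
each case only the listed types remain. Their local groups are $2$-groups,
except for $\D_5$ and $\D_8$, which have orders $12$ and $24$. In these two
cases the stabilizer of every sheet is the normal subgroup of order $3$, which
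therefore acts trivially.
\end{proof}

\section{The monodromy group}
\label{sec:monodromy}

Let $G\subset\mathfrak S_8$ be the monodromy group of $Y\to S$. Since $S$ is
simply connected, $\pi_1(S^\circ)$ is generated by the conjugates of the
images of the local groups. By Proposition~\ref{prop:types},
\begin{equation}\label{eq:generation}
 G\text{ is generated by elements whose orders are powers of }2.
\end{equation}

The sign of permutations defines a word $\sigma\in\mathcal C$. Let $c$ be the
number of points $\A_7$ whose local group acts by an $8$-cycle. Each of them
contributes $4$ to the weight of $\sigma$. The only other points which can
contribute are the following.
\begin{itemize}
\item A point $\A_1$ with orbits $2^3,1^2$ contributes $1$ and has
$\delta_P=3$.
\item A point $\A_3$ with orbits $4,2^2$ contributes $2$ and has $\delta_P=3$.
\item A point $\D_{10}$ contributes $0$, $2$ or $5$ and has $\delta_P=6$.
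\end{itemize}
Indeed, in every other case the local action is either a sum of two isomorphic
actions or the regular action of a non-cyclic group of order $8$, and so it is
even.

When all the $\delta_P$ vanish, the singular set is
$a\A_1+b\A_3+c\A_7+e\D_4$, and the table gives
\begin{equation}\label{eq:free}
\begin{gathered}
 n=a+2b+4c+3e,\qquad t=n+b+2c,\qquad \mu=t+c+e,\\
 2b+5c+e=140-4n,\qquad \operatorname{wt}(\sigma)=4c.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:28}
If $n=28$, the singular set of $S$ is $4\A_1+4\A_3+4\A_7$, and $\sigma$ is the
word of weight $16$ supported over the four points $\A_7$.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, all the $\delta_P$ vanish, $t=40$ and $\mu=44$. From
\eqref{eq:free} we obtain $c+e=4$, $b+2c=12$ and $a+3e=4$. So $c$ is $3$ or
$4$, and $c=3$ would give a word of weight $12$.
\end{proof}

\begin{lemma}\label{lem:two-blocks}
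The group $G$ does not preserve a partition of the sheets into two blocks.
\end{lemma}

\begin{proof}
Such a partition gives an intermediate double cover $T$. Since $Y$ dominates
$T$, we have $p_g(T)=4$ and $q(T)=0$. By \eqref{eq:double}, the corresponding
word $\tau$ has weight $20$. An $8$-cycle exchanges the two blocks, so the
support of $\tau$ contains the $4c$ coordinates over the points counted by
$c$.

If $n=28$, then $\sigma+\tau$ has weight $4$ by Lemma~\ref{lem:28}, which is
impossible. By Lemma~\ref{lem:codes}, we must have $n=29$. Moreover, no column
is zero, and each of the seven non-zero vectors of $\mathbb F_2^3$ occurs an
odd number of times as a column. In particular there is no point $\D_5$.

Suppose that $c>0$, so that $\sigma\neq0$. Write
$\operatorname{wt}(\sigma)=4c+r$. Since $\sum\delta_P\leq6$ and $4$ divides
$r$, either $r=0$, or $r=4$ and this contribution comes from two points
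$\A_3$. It follows that $c\geq3$, and
\[
 \operatorname{wt}(\sigma+\tau)\leq20-4c+r\leq12.
\]
Hence $\sigma=\tau$. The support of $\tau$ is then a union of parts of even
size. This contradicts the fact that each column in this support occurs five
times.

Thus $c=0$. By \eqref{eq:u},
\[
 \sum_P(n_P-u_P)=29-24=5.
\]
For the remaining points, the table gives
\[
\begin{array}{c|cccc}
P&\A_1&\A_3,\ \A_7&\D_4,\ \D_8&\D_6,\ \D_{10}\\ \hline
n_P-u_P&\geq1&\geq0&\geq2&2\\
\text{parts of odd size}&1&0&3&2
\end{array}
\]
Each of the seven non-zero vectors must be the column of a part of odd size.
This is possible only if there are exactly seven such parts, coming from one
node and from two points of type $\D_4$ or $\D_8$. Their seven columns are
then distinct. The three columns over each of the latter two points add up to
zero, so they form a line in $\mathbb P^2(\mathbb F_2)$. We have found two
disjoint lines in a projective plane, a contradiction.
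\end{proof}

\begin{lemma}\label{lem:four-blocks}
The group $G$ does not preserve a partition of the sheets into four blocks.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two-blocks}, the action on the four blocks would be
primitive. Its image is then $\mathfrak A_4$ or $\mathfrak S_4$, and the first
is excluded by \eqref{eq:generation}. Composing with
$\mathfrak S_4\to\mathfrak S_3$, we obtain a triple cover $T_3$ of $S$ with
monodromy group $\mathfrak S_3$. Let $T_2$ be the double cover given by the
sign character of $\mathfrak S_3$, and let $w$ be the weight of its word.

By Proposition~\ref{prop:types}, the image of each local group in
$\mathfrak S_3$ has order at most $2$. Over a neighbourhood of a singular
point, $T_3$ is therefore the disjoint union of $T_2$ and a trivial sheet. So
the two covers have the same numbers $\varepsilon_P$. From \eqref{eq:chi} and
\eqref{eq:double} we get
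\[
 \chi(\OO_{T_3})=15-\frac w4 .
\]
Lemma~\ref{lem:codes} gives $w\leq24$, hence $\chi(\OO_{T_3})\geq9$. But
$3\chi(\OO_{T_3})\leq25$ by Lemma~\ref{lem:castelnuovo}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a minimal complex surface of general type with free canonical
system. Suppose that the canonical map has degree $d$ onto a surface $\Sigma$
of positive geometric genus, and let $G$ be its monodromy group. If $G$ is
solvable, then $d\leq6$.

More generally, if $d>6$, then the following statements hold.
\begin{itemize}
\item[(a)] One has $d=8$, $p_g(X)=4$, $q(X)=0$ and $K_X^2=40$.
\item[(b)] The group $G$ is one of
\[
 \operatorname{PSL}(2,7),\quad \operatorname{PGL}(2,7),\quad
 \operatorname{AGL}(3,2),\quad \mathfrak A_8,\quad \mathfrak S_8.
\]
\item[(c)] The surface $\Sigma$ is a quintic with total Milnor number at least
$40$, whose singular points are among
$\A_1,\A_3,\A_7,\D_4,\D_5,\D_6,\D_8,\D_{10}$.
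\item[(d)] If $K_X$ is ample, the singular set of $\Sigma$ is one of
\[
\begin{array}{lll}
 10\A_1+10\A_3,& 6\A_1+9\A_3+2\D_4,& 2\A_1+8\A_3+4\D_4,\\[2pt]
 \A_1+11\A_3+2\D_4,& 9\A_1+2\A_3+4\A_7,& 5\A_1+\A_3+4\A_7+2\D_4,\\[2pt]
 4\A_1+4\A_3+4\A_7.
\end{array}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $d>6$. By \cite{BRR}, a canonical map onto a surface of positive
geometric genus has degree at most $8$. Propositions~\ref{prop:reduction} and
\ref{prop:seven} therefore give (a), and Proposition~\ref{prop:types} gives
(c).

By Lemmas~\ref{lem:two-blocks} and \ref{lem:four-blocks}, the group $G$ is
primitive. The primitive groups of degree $8$ are the five groups in (b),
together with $\operatorname{AGL}(1,8)$ and $\mathrm{A\Gamma L}(1,8)$
\cite{DM}. The last two have a proper normal Sylow $2$-subgroup, so they do
not satisfy \eqref{eq:generation}. This proves (b). None of the five groups is
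solvable, which proves the first assertion of the theorem.

Suppose now that $K_X$ is ample. Then $Y=X$ is smooth, so all the $\delta_P$
vanish and \eqref{eq:free} applies. Since $\sigma$ has weight $4c$, either
$c=0$ or $c\geq4$.

If $n=30$, there is no part of size $4$, so $c=0$. Then $2b+e=20$ and
$a=10-2e$, and $e=0,2,4$ give the first three sets.

If $n=29$, then $2b+5c+e=24$, so $c$ is $0$ or $4$. For $c=0$ we have
$a=5-2e$ with $e$ even, while $t=29+b\leq40$ forces $e\geq2$. This gives the
fourth set. For $c=4$ we have $2b+e=4$, $a=9-2e$ and $\mu=43+e/2\leq44$. This
gives the fifth and sixth sets.

If $n=28$, Lemma~\ref{lem:28} gives the last set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea79}
A.~Beauville, \emph{L'application canonique pour les surfaces de type
g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.

\bibitem{Bea80}
A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans
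$\mathbb P^3$ ($\mu(5)=31$)}, Algebraic Geometry, Angers, 1979, Sijthoff \&
Noordhoff, 1980, pp.~207--215.

\bibitem{BR}
L.~Borisov and C.~Rito, \emph{Quintic surfaces with 18 cusps},
arXiv:2608.12305.

\bibitem{BRR}
L.~Borisov, C.~Rito and X.~Roulleau, \emph{Non-existence of quintic surfaces
with 20 cusps and of canonical maps of degree 9 in Beauville's second case},
arXiv:2611.37911.

\bibitem{Cat}
F.~Catanese et al., \emph{Varieties of nodal surfaces, coding theory and
discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem{Deb}
O.~Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type
g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in
Mathematics, vol.~163, Springer, 1996.

\bibitem{MLP}
M.~Mendes Lopes and R.~Pardini, \emph{On the degree of the canonical map of a
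surface of general type}, arXiv:2103.01912.

\bibitem{Miy}
Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces
with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{Tan92}
S.-L. Tan, \emph{Surfaces whose canonical maps are of odd degrees}, Math. Ann.
\textbf{292} (1992), 13--29.

\bibitem{Tan03}
S.-L. Tan, \emph{Cusps on some algebraic surfaces and plane curves}, Complex
Analysis, Complex Geometry and Related Topics---Namba 60, 2003, pp.~106--121.

\bibitem{Var}
A.~N. Varchenko, \emph{On the semicontinuity of the spectrum and an upper
bound for the number of singular points of a projective hypersurface}, Soviet
Math. Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
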